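\documentclass[11pt,a4paper]{article}

\usepackage[a4paper, total={5.7in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{theorem}{section}

\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Locally self-avoiding eulerian tours by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"aggkvist and Kriesell conjectured that a simple eulerian graph whose minimum degree is large in terms of $\ell$ has an eulerian tour in which any $\ell$ consecutive edges form a path. Le proved this in 2016 by extending a result of Bensmail, Harutyunyan, Le and Thomass\'e on 4-edge-connected graphs. We give a short counting proof which uses no previous result. It shows that minimum degree $18\ell^4$ is enough, and it also applies to eulerian digraphs.
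\end{abstract}

\section{Introduction}\label{section:introduction}

All graphs in this paper are finite and simple. A digraph has no loops and has at most one arc from any vertex to any other; its walks, paths, cycles and tours are always directed. We view an eulerian tour as a cyclic sequence of edges, and call a walk formed by consecutive edges of this sequence a \emph{segment} of the tour. Following \cite{Le}, the tour is \emph{$\ell$-step self-avoiding} if all its segments with at most $\ell$ edges are paths.

The following conjecture was made by H\"aggkvist (\cite{H89}, Problem 3.3) and later, independently, by Kriesell (see \cite{Le}).

\begin{conjecture}\label{conj:eulerian}
For each $\ell\ge 1$ there exists $d_\ell$ such that all eulerian graphs of minimum degree at least $d_\ell$ have an $\ell$-step self-avoiding eulerian tour.
\end{conjecture}

H\"aggkvist further asked how small $d_\ell$ can be. Oksimets showed that the answer for $\ell=3$ is $6$; we refer to \cite{Tan} for this result and for work on special classes of graphs. For general $\ell$, Bensmail, Harutyunyan, Le and Thomass\'e \cite{BHLT} settled the 4-edge-connected case, and Le then removed the connectivity assumption.

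\begin{theorem}[\cite{Le}]\label{theorem:Le}
Conjecture \ref{conj:eulerian} holds for all $\ell$.
\end{theorem}

To our knowledge, Le's proof is the only one so far. It splits the graph along its 2-edge-cuts into 4-edge-connected multigraphs arranged in a cactus, and extends the argument of \cite{BHLT} to these multigraphs. That argument starts from a decomposition into paths, obtained with the Local Lemma and McDiarmid's inequality, and assembles the paths into one tour using theorems of de Werra, Nash-Williams, Edmonds and Jackson. No explicit value of $d_\ell$ is given.

Our purpose is to give a short and self-contained proof of Theorem \ref{theorem:Le}, which moreover yields a polynomial bound.

\begin{theorem}\label{theorem:main}
For each $\ell\ge 1$, every eulerian graph of minimum degree at least $18\ell^4$ has an $\ell$-step self-avoiding eulerian tour.
\end{theorem}

Complete graphs of odd order show that $d_\ell$ must grow at least linearly. As observed in \cite{Le}, a self-avoiding tour can be chopped into paths, which gives an eulerian analogue of the path case of the Bar\'at--Thomassen conjecture \cite{BT06,BHLMT}. This consequence now becomes explicit as well.

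\begin{corollary}
The edges of an eulerian graph of minimum degree at least $18\ell^4$ can be partitioned into paths of length $\ell$ and at most one shorter path.
\end{corollary}

It is convenient to fix an orientation of the graph at the outset, so we actually prove the following stronger statement.

\begin{theorem}\label{theorem:digraph}
For each $\ell\ge 1$, every eulerian digraph of minimum outdegree at least $9\ell^4$ has an $\ell$-step self-avoiding eulerian tour.
\end{theorem}

Instead of building a tour from pieces, we count within the set of all eulerian tours, so that connectivity never has to be restored. Several ingredients have earlier sources. Our induction is modelled on the proof of the Local Lemma of Erd\H{o}s and Lov\'asz \cite{EL}. Combining that lemma with switchings goes back to Erd\H{o}s and Spencer \cite{ES}, and was done for Hamilton cycles by Albert, Frieze and Reed \cite{AFR} and by Coulson and Perarnau \cite{CP}. Our switching exchanges two closed segments at a vertex, which is a classical operation on eulerian tours (see \cite{F90}). The fact that at most one edge can close a given walk is already exploited in \cite{BHLT}. What we add is a way to carry out almost $d$ switchings at a vertex of outdegree $d$, so that every newly created segment meets one fixed set of only $\ell+1$ arcs.

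Section \ref{section:pre} contains notation and two easy computations. In Section \ref{section:main} we derive Theorems \ref{theorem:main} and \ref{theorem:digraph} from a switching lemma, which is proved in Section \ref{section:switching}.

\section{Preliminaries}\label{section:pre}

Let $D$ be an eulerian digraph. We write $d(v)$ for the outdegree of a vertex $v$, which is also its indegree. A \emph{cycle} is a walk $v_0v_1\dots v_k$ with $k\ge2$ such that $v_k=v_0$ and $v_0,\dots,v_{k-1}$ are distinct. Thus a cycle has a specified first vertex, and its $k$ rotations count as different cycles. The \emph{weight} of a walk $W=v_0v_1\dots v_k$ with $k\ge 1$ is
$$w(W):=\prod_{i=1}^{k-1}\frac{1}{d(v_i)}.$$
In particular, a single arc has weight $1$. The next proposition is the only place where the absence of parallel arcs matters.

\begin{proposition}\label{prop:weight}
Let $a$ be an arc of an eulerian digraph of minimum outdegree $\delta$. The cycles of length at most $\ell$ containing $a$ have total weight at most $\ell^2/\delta$.
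\end{proposition}

\begin{proof}
A walk can be extended by one arc at its first or last vertex $v$ in exactly $d(v)$ ways, and each extension divides its weight by $d(v)$. Hence the walks of any given length that have $a$ in a given position have total weight $1$.

Now fix $j\le k\le \ell$, and consider the cycles of length $k$ whose $j$th arc is $a$. Delete from each of them its last arc if $j<k$, and its first arc if $j=k$. This multiplies each weight by at least $\delta$, and produces walks of length $k-1$ with $a$ in a given position. These walks are distinct, because the deleted arc is determined by its tail and head. So the cycles under consideration have total weight at most $1/\delta$. There are at most $\ell^2$ pairs $(j,k)$.
\end{proof}

\begin{proposition}\label{prop:min}
Let $d\ge\ell\ge 2$. The smallest element of a uniformly random $(\ell-1)$-element subset of $\{1,\dots,d-1\}$ has expectation $d/\ell$.
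\end{proposition}

\begin{proof}
The subset cuts the interval $[0,d]$ into $\ell$ parts, whose lengths form a uniformly random $\ell$-tuple of positive integers with sum $d$. By symmetry, the first length has expectation $d/\ell$.
\end{proof}

Finally, we will twice use the standard inequality
\begin{equation}\label{eq:third}
(1-1/m)^{m-1}\ge 1/3\qquad\text{for all integers } m\ge 2.
\end{equation}

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:digraph}}\label{section:main}

Both theorems are trivial for $\ell=1$. For the rest of the paper, fix $\ell\ge2$ and an eulerian digraph $D=(V,A)$ of minimum outdegree at least $9\ell^4$. A \emph{tour} means an eulerian tour of $D$, and a cycle is \emph{short} if its length is at most $\ell$.

Given $S\subseteq A$, a tour is \emph{$S$-good} if each of its segments that is a short cycle contains an arc of $S$. Let $t(S)$ be the number of $S$-good tours, and let $t(S,W)$ be the number of those having the walk $W$ as a segment. All tours are $A$-good, so $t(A)>0$. A walk that repeats a vertex has a cycle as a subwalk, so every $\emptyset$-good tour is $\ell$-step self-avoiding.

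The plan is to shrink $S$ from $A$ to $\emptyset$ one arc at a time, losing only a small fraction of the tours at each step. The loss is controlled by the following lemma, whose proof we postpone.

\begin{lemma}\label{lemma:switching}
For every $S\subseteq A$ and every short cycle $C$, there is a set $S'$ with $S\subseteq S'\subseteq A$ and $|S'\setminus S|\le \ell^2-1$ such that
$$t(S,C)\le 3\,w(C)\,t(S').$$
\end{lemma}

\begin{claim}\label{claim:induction}
For every $S\subseteq A$ and every $a\in S$, we have $t(S\setminus\{a\})\ge (1-1/\ell^2)\,t(S)$.
\end{claim}

\begin{proof}
We use downward induction on $|S|$, so assume that the claim holds for all proper supersets of $S$ (this is vacuous if $S=A$). Let $C$ be a short cycle, and take $S'$ from Lemma \ref{lemma:switching}. Removing the arcs of $S'\setminus S$ one by one, we get from the induction hypothesis and \eqref{eq:third} that
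$$t(S)\ge (1-1/\ell^2)^{\ell^2-1}\,t(S')\ge t(S')/3.$$
Therefore $t(S,C)\le 9\,w(C)\,t(S)$.

A tour that is $S$-good but not $(S\setminus\{a\})$-good has as a segment some short cycle $C$ containing $a$. Summing over these cycles and using Proposition \ref{prop:weight}, we obtain
\[
t(S)-t(S\setminus\{a\})\le\sum_{C}t(S,C)\le 9\cdot\frac{\ell^2}{9\ell^4}\cdot t(S)=\frac{t(S)}{\ell^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:digraph}]
By Claim \ref{claim:induction}, we have $t(\emptyset)\ge(1-1/\ell^2)^{|A|}\,t(A)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Orient the graph along any one of its eulerian tours. The result is an eulerian digraph of minimum outdegree at least $9\ell^4$, and the tour given by Theorem \ref{theorem:digraph} is an $\ell$-step self-avoiding eulerian tour of the graph.
\end{proof}

\section{Proof of Lemma \ref{lemma:switching}}\label{section:switching}

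We release the arcs of $C$ one at a time, beginning with the last. The next claim says that releasing an arc with tail $v$ multiplies the number of tours by almost $d(v)$, provided that we add $\ell+1$ suitable arcs to $S$.

\begin{claim}\label{claim:step}
Let $W$ be a path or a cycle of length at least $2$, let $W'$ be the path obtained by deleting its last arc, and let $v$ be the last vertex of $W'$. For every $S\subseteq A$, there is a set $X$ of $\ell+1$ arcs such that
$$t(S\cup X,W')\ge (1-1/\ell)\,d(v)\,t(S,W).$$
\end{claim}

\begin{proof}
Put $d=d(v)$, and let $e,f$ be the last two arcs of $W$, so that $e$ enters $v$ and $f$ leaves $v$. Let $R$ be a set of $\ell-1$ arcs entering $v$ and different from $e$, to be chosen at the end, and set $X=R\cup\{e,f\}$.

Consider a tour $\EE$ counted by $t(S,W)$. Reading it from $f$ and cutting it at every visit to $v$, we write
$$\EE=L_1L_2\dots L_d,$$
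where each $L_s$ is a closed walk that meets $v$ only at its ends, $L_1$ begins with $f$, and $L_d$ ends with $e$. Since $W'$ meets $v$ only at its last vertex, it is a subwalk of $L_d$. Let $j=j(\EE,R)$ be the smallest index such that $L_j$ ends with an arc of $R$. For each of the $d-j$ indices $i$ with $j\le i<d$, split $\EE=PQU$, where
$$P=L_1\dots L_j,\qquad Q=L_{j+1}\dots L_i,\qquad U=L_{i+1}\dots L_d$$
($Q$ is empty if $i=j$), and define
$$\EE_i:=PUQ.$$
This is again a tour, as all three pieces begin and end at $v$. We make two observations.

\begin{itemize}
\item \emph{The tour $\EE_i$ is counted by $t(S\cup X,W')$.} It contains $W'$ within $U$. Moreover, the last arc of $P$, the last arc of $U$ and the first arc of $P$ all belong to $X$. Hence a segment of $\EE_i$ with no arc in $X$ lies within one of $P,U,Q$, and is also a segment of $\EE$. As $\EE$ is $S$-good, $\EE_i$ is $(S\cup X)$-good.

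\item \emph{For fixed $R$, the tour $\EE_i$ determines both $\EE$ and $i$.} Read $\EE_i$ starting from $f$. Then $P$ runs up to the first arc of $R$, next $U$ runs up to $e$, and $Q$ is what remains. This recovers $\EE=PQU$, and $i$ is the number of arcs of $PQ$ entering $v$.
\end{itemize}

Together they give
\begin{equation}\label{eq:count}
t(S\cup X,W')\ge\sum_{\EE}\big(d-j(\EE,R)\big),
\end{equation}
where the sum is over the tours counted by $t(S,W)$. This set of tours does not depend on $R$.

Now choose $R$ uniformly at random. For each fixed $\EE$, the arcs available for $R$ are precisely the last arcs of $L_1,\dots,L_{d-1}$, so $j(\EE,R)$ has expectation $d/\ell$ by Proposition \ref{prop:min}. Thus for some choice of $R$, the right-hand side of \eqref{eq:count} is at least $(d-d/\ell)\,t(S,W)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:switching}]
Let $C=v_0v_1\dots v_k$, where $2\le k\le\ell$. Apply Claim \ref{claim:step} to the walks $v_0\dots v_s$ for $s=k,k-1,\dots,2$ in turn, starting with the set $S$ and each time adding $X$ to the current set. The final set $S'$ satisfies $|S'\setminus S|\le(k-1)(\ell+1)\le\ell^2-1$. Since every tour contains the arc $v_0v_1$, we conclude from \eqref{eq:third} that
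\[
t(S')=t(S',v_0v_1)\ge(1-1/\ell)^{k-1}\,d(v_1)\cdots d(v_{k-1})\,t(S,C)\ge\frac{t(S,C)}{3\,w(C)}.\qedhere
\]
\end{proof}

\end{document}
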